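# Regular soliton and breather solutions to the Sawada–Kotera equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reflectionless solutions to the Sawada–Kotera equation containing any number of solitons and breathers, where the breather poles may have any multiplicity. We determine exactly which sets of poles yield nonsingular solutions for every choice of the dependency constants. Each breather wave number $p_j$ must have its argument between $\pi/4$ and $\pi/3$, and the Pick matrix with entries $(p_j^4-p_l^{*4})/(p_j^6-p_l^{*6})$ must be positive definite. In that case we also find the exact range of values of the solutions. The criterion holds whenever the differences $\pi/3-\arg p_j$ are positive and add up to less than $\pi/12$, and this constant is optimal. We show that two regular breathers can blow up in finite time when they collide.

## 1. Introduction

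In this paper we determine when a superposition of solitons and breathers of the Sawada–Kotera equation [15] is free of singularities. Our starting point is the work of Aktosun, Choque-Rivero, Toledo, and Unlu [1], who obtain the $N$-soliton solution from a Riemann–Hilbert problem for a third-order operator. Their poles are simple and lie on two rays, and their solution is regular because every term of its tau function is positive. We let the poles leave those rays, in groups of four, and we let them coalesce. The solutions remain real, but they now contain breathers, and the terms of the tau function oscillate. We give a necessary and sufficient condition on the poles for all the corresponding solutions to be regular.

The $N$-soliton solution is also derived in [2] and, by a Marchenko method, in [3]. Hao and Ji [7] construct an $N$-fold transformation in Pfaffian form and obtain regular breathers and regular soliton–breather solutions. Huang and Tian [9] derive long-time asymptotics in the presence of discrete spectrum. They assume that the solution is global and that the reflectionless model problems are solvable and bounded. For the Boussinesq equation, regular and singular breathers are studied in [4]. For the short pulse equation, an additive regularity condition for multibreathers was proposed in [12]. We know of no earlier regularity criterion for several Sawada–Kotera breathers. The case of one breather is elementary, and we do not claim it as new.

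Our method uses the positivity of a squared eigenfunction. This turns regularity into the compactness of a convex set, and duality turns compactness into an interpolation problem. Expressing a potential through squared eigenfunctions is a classical idea [6], and so is the compactness of families of multisolitons [11]. We also borrow the wave function of the BKP hierarchy [5], the theory of Pick and Stieltjes interpolation [10, 14], and the Loewner realization of an interpolant [13]. We prove what we need from these sources, so that the only soliton result we quote is Hirota's formula.

The paper is arranged as follows. Section 2 introduces the wave numbers and recalls Hirota's formula. Section 3 extends the linear system of [1] to complex and multiple poles. Section 4 characterizes the squared eigenfunctions, and Section 5 analyzes the Pick matrix. Section 6 contains the main result, Theorem 6.1. Section 7 derives explicit conditions on the arguments of the wave numbers. Finally, Section 8 illustrates the results for one, two, and three breathers.

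## 2. The Sawada–Kotera equation and Hirota's formula

We consider real solutions to

$$Q_t+Q_{xxxxx}+5Q_xQ_{xx}+5QQ_{xxx}+5Q^2Q_x=0,\qquad x,t\in\mathbb R,\tag{2.1}$$

which is associated with the equation $\psi'''+Q\psi'=k^3\psi$. An asterisk denotes complex conjugation, and $z:=e^{2\pi i/3}$.

We fix $n=2M+N$ wave numbers $p_1,\dots,p_n$. The first $M$ lie in the open first quadrant and may be repeated. Their arguments are denoted by $\varphi_j$. The next $M$ are $p_{M+j}=p_j^*$, and the last $N$ are positive and distinct. Thus there are $M$ breathers and $N$ solitons. Throughout, we assume the nonresonance condition

$$p_j^6\ne p_l^6\quad\text{whenever}\quad p_j\neq p_l.\tag{2.2}$$

It holds automatically if every $\varphi_j$ lies in $[\pi/4,\pi/3)$.

When the wave numbers are distinct, we let $y_j:=c_je^{p_jx-p_j^5t}$ and

$$\tau(y):=\sum_{I\subset\{1,\dots,n\}}\ \prod_{j\in I}y_j\prod_{\substack{j,l\in I\\ j<l}}A_{jl},\qquad A_{jl}:=\frac{(p_j-p_l)^2(p_j^2-p_jp_l+p_l^2)}{(p_j+p_l)^2(p_j^2+p_jp_l+p_l^2)}.\tag{2.3}$$

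Then $Q=6\,\partial_x^2\log\tau$ satisfies (2.1) wherever $\tau\ne0$ [8, 15]. This is an algebraic identity, so it holds for complex $p_j$ and $c_j$. We take $c_{M+j}=c_j^*$ for $j\le M$, which makes $Q$ real. We take $c_j\geq0$ for the solitons, since a negative constant gives a singular soliton.

## 3. The reflectionless solutions

In this section we construct the solutions for wave numbers that may be repeated. For a variable $p$ we let

$$a:=\frac{e^{i\pi/6}p}{\sqrt3},\qquad b:=\frac{e^{-i\pi/6}p}{\sqrt3},\qquad q:=\frac{p^2}{3},$$

so that $a+b=p$, $-a^2=z^2q$, and $-b^2=zq$. The values at $p=p_j$ are $a_j,b_j,q_j$. We introduce the polynomials

$$\Pi(p):=\prod_{j=1}^n(p-p_j),\qquad \Gamma_j(k):=(k-a_j)(k-b_j),\qquad \Gamma:=\prod_{j=1}^n\Gamma_j,$$

$$E(\sigma):=\prod_{j=1}^n(\sigma-q_j),\qquad D(\sigma):=E(z\sigma)E(z^2\sigma)=\prod_{j=1}^n(\sigma^2+q_j\sigma+q_j^2).$$

We have $\Gamma(k)\Gamma(-k)=D(-k^2)$. By (2.2), the polynomials $E(\sigma)$, $E(z\sigma)$, $E(z^2\sigma)$ are pairwise coprime, and $D>0$ on $\mathbb R$.

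For functions of $p$, we write $f\equiv g$ if $f-g$ vanishes at each root of $\Pi$ at least to the multiplicity of that root. Let $Y(p)$ be a real polynomial, taken modulo $\Pi$. We call $Y$ *admissible* if $Y(p_j)\Pi'(p_j)\ge0$ at each positive $p_j$. For a polynomial $\Psi(k)$, consider the $2n$ linear conditions

$$E(z^2q)\,\Psi(-a)\equiv-iY\,\Psi(b),\qquad E(zq)\,\Psi(-b)\equiv iY\,\Psi(a).\tag{3.1}$$

For $Y=0$ they say that $\Gamma(-k)$ divides $\Psi$. Hence the determinant of (3.1), on polynomials of degree less than $2n$, is nonzero at $Y=0$. Let $\delta(Y)$ be that determinant, normalized by $\delta(0)=1$.

If $\delta(Y)\neq0$, then (3.1) has a unique monic solution $\Psi$ of degree $2n$. This solution is real, because conjugation interchanges the two conditions.

We now replace $Y$ by $Ye^{px-p^5t}$, which preserves admissibility, and define

$$\delta(x,t):=\delta\big(Ye^{px-p^5t}\big),\qquad Q:=3\,\partial_x^2\log\delta(x,t).\tag{3.2}$$

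The function $\delta(x,t)$ is entire and tends to $1$ as $x\to-\infty$. Therefore $Q$ has a double pole in $x$ at each of its zeros. We call $Q$ *regular* if $\delta(x,t)\ne0$ on $\mathbb R^2$.

We will use the identity

$$\Lambda_l(p):=\frac{(p-p_l)(p^2-pp_l+p_l^2)}{3(p+p_l)}=(z^2q-q_l)\frac{\Gamma_l(a)}{\Gamma_l(-b)}=(zq-q_l)\frac{\Gamma_l(b)}{\Gamma_l(-a)}.\tag{3.3}$$

Its first equality follows from

$$3\Gamma_l(a)=(p-p_l)(e^{i\pi/3}p-p_l),\qquad 3\Gamma_l(-b)=(p+p_l)(e^{-i\pi/3}p+p_l),$$

and the second follows by interchanging $a$ and $b$.

**Proposition 3.1.** *Wherever $\delta(x,t)\ne0$, the function $Q$ is a real solution to (2.1), and*

$$\frac{\Psi(k)\Psi(-k)}{\Gamma(k)\Gamma(-k)}=1+\frac{2Q}{3k^2}+O(k^{-4}),\qquad k\to\infty.\tag{3.4}$$

*If the wave numbers are distinct, then $\delta=\tau^2$, where the constants $c_j$ are determined by*

$$Y(p_j)=\sqrt3\,q_jc_j\prod_{l\ne j}\Lambda_l(p_j).\tag{3.5}$$

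*The admissible $Y$ then correspond exactly to the constants allowed in Section 2.*

*Proof.* Suppose first that the wave numbers are distinct. Let $\beta_j(k):=\Gamma_j(k)/\Gamma_j(-k)$ and, where $\tau\neq0$, let

$$\tilde\Psi(k):=\Gamma(-k)\,\frac{\tau(\beta_1(k)y_1,\dots,\beta_n(k)y_n)}{\tau(y)}.$$

This is a monic polynomial of degree $2n$. At $k=-a_j$ only the terms of (2.3) with $j\in I$ survive, and at $k=b_j$ only those with $j\notin I$ survive. Since $A_{jl}=\beta_l(a_j)\beta_l(b_j)$ and $\beta_l(-k)=1/\beta_l(k)$, the two surviving sums are proportional. Using $\Gamma_j(-a_j)/\Gamma_j(-b_j)=e^{i\pi/3}$, we get

$$\tilde\Psi(-a_j)=e^{i\pi/3}y_j\prod_{l\ne j}\frac{\Gamma_l(a_j)}{\Gamma_l(-b_j)}\ \tilde\Psi(b_j).$$

By (3.3) and $e^{i\pi/3}(z^2-1)=-i\sqrt3$, this is the first condition in (3.1), with $Y$ as in (3.5). The second condition follows in the same way. Hence $\Psi=\tilde\Psi$ wherever $\delta\tau\ne0$.

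We have $\log\beta_j(k)=-2p_j/k+O(k^{-3})$, so

$$\frac{\Psi(k)}{\Gamma(-k)}=1-\frac{2\tau_x}{k\tau}+\frac{2\tau_{xx}}{k^2\tau}+O(k^{-3}).\tag{3.6}$$

On the other hand, fix $t$. The conditions (3.1) say that the operator $\Psi(\partial_x)$ annihilates $2n$ functions of the forms $e^{-a_jx}-\kappa_je^{b_jx}$ and $e^{-b_jx}-\kappa_j'e^{a_jx}$. Their Wronskian is a constant multiple of $e^{-x\sum p_j}\delta$. By Abel's formula, the coefficient of $k^{2n-1}$ in $\Psi$ is $\sum p_j-\delta_x/\delta$.

Comparison with (3.6) gives $\delta_x/\delta=2\tau_x/\tau$. Both $\delta$ and $\tau$ tend to $1$ as $x\to-\infty$, so $\delta=\tau^2$. Now (2.1) follows from Hirota's formula, and (3.4) follows from (3.6). For positive $p_j$, the product in (3.5) has the sign of $\Pi'(p_j)$, which proves the last assertion.

Finally, $\delta$ and $\Psi$ depend analytically on $x$, $t$, and the coefficients of $\Pi$ and $Y$. We obtain (2.1) and (3.4) for repeated wave numbers by approximating them with distinct ones. ∎

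When $M=0$ and $p_j=\sqrt3\,\eta_j$, the system (3.1) is the system (5.29)–(5.30) of [1], with $k_j=-a_j$. The proposition then confirms, for every $N$, the perfect-square form imposed in (6.7) of [1]. In general, $\Gamma(k)/\Gamma(-k)$ plays the role of the transmission coefficient, and $Y$ encodes the dependency constants. We say that *all bound states are present* if $Y$ is coprime to $\Pi$. For distinct wave numbers this means that no $c_j$ is zero.

## 4. The squared eigenfunction

In this section we describe the functions that can appear on the left-hand side of (3.4). We write $\sigma=-k^2$.

Let $\mathcal W$ be the space of real rational functions of $\sigma$ that are linear combinations of

$$\partial_q^{\,i}\,\frac1{\sigma^2+q\sigma+q^2}\bigg|_{q=q_j},\qquad 0\le i<\text{multiplicity of }p_j.\tag{4.1}$$

Let $\mathcal W_0$ be the subspace that involves only the nonreal $q_j$. For $W\in\mathcal W$ we write

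$$W=W_0+\sum_{j>2M}\frac{r_j}{\sigma^2+q_j\sigma+q_j^2},\quad W_0\in\mathcal W_0,\qquad \ell(W):=\lim_{\sigma\to\infty}\sigma^2W(\sigma).$$

Since $(\sigma^2+q\sigma+q^2)^{-1}=(\sigma-q)/(\sigma^3-q^3)$, every $W\in\mathcal W$ satisfies

$$W(\sigma)+zW(z\sigma)+z^2W(z^2\sigma)=0.\tag{4.2}$$

Conversely, suppose that a real rational function $W$ satisfies (4.2), vanishes at infinity, and is such that $DW$ is a polynomial. By (4.2), its principal part at $zq_j$ determines the one at $z^2q_j$. Such functions therefore form a space of dimension at most $n$, and hence $W\in\mathcal W$.

**Proposition 4.1.**

(a) *Let $Y$ be admissible, and let $\Psi$ be a real monic solution to (3.1) of degree $2n$. Then $\Psi(k)\Psi(-k)/D(\sigma)=1-\sigma W(\sigma)$, where $W\in\mathcal W$ and all $r_j\ge0$.*

(b) *Let $\epsilon\in\{0,1\}$, and let $W\in\mathcal W$ have all $r_j\ge0$. Suppose that $R:=\epsilon-\sigma W$ is nonnegative on $(0,\infty)$ and not identically zero. Then there are an admissible $Y$ and a real solution $\Psi$ to (3.1) with $\Psi(k)\Psi(-k)=R(\sigma)D(\sigma)$. The degree of $\Psi$ is at most $2n$, and its coefficient of $k^{2n}$ is $\epsilon$. If the poles of $W$ have the maximal orders allowed in $\mathcal W$, then $Y$ is coprime to $\Pi$.*

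*Proof.* (a) Let $Z(\sigma):=\Psi(k)\Psi(-k)$ and $R:=Z/D$. Multiplying the conditions in (3.1) by $\Psi(a)$ and $\Psi(b)$, respectively, and adding, we get

$$(EZ)(z^2q)+(EZ)(zq)\equiv0.\tag{4.3}$$

Hence $(EZ)(\sigma)+(EZ)(z\sigma)+(EZ)(z^2\sigma)$ is divisible by $E$. Being a polynomial in $\sigma^3$, it is divisible by $ED=\prod_j(\sigma^3-q_j^3)$. Its leading term is $3\sigma^{3n}$, so it equals $3ED$.

It follows that $R(\sigma)+R(z\sigma)+R(z^2\sigma)=3$. In particular $R(0)=1$, and $W:=(1-R)/\sigma$ satisfies (4.2). Thus $W\in\mathcal W$.

For positive $p_j$ we have $b_j=a_j^*$, and (3.1) gives $(EZ)(z^2q_j)=-iY(p_j)|\Psi(a_j)|^2$. The residue of $R=EZ/(ED)$ at $z^2q_j$ then yields

$$r_j=\frac{Y(p_j)\,|\Psi(a_j)|^2}{\sqrt3\,q_j^2\prod_{l\ne j}(q_j^3-q_l^3)}.\tag{4.4}$$

The product has the sign of $\Pi'(p_j)$, so $r_j\ge0$.

(b) Suppose first that the poles have maximal orders, so that $Z:=RD$ is coprime to $D$. The real even polynomial $Z(-k^2)$ is nonnegative on the imaginary axis. We collect its roots in the left half plane and half of each root on the imaginary axis. This gives $Z(-k^2)=\Psi(k)\Psi(-k)$, with $\Psi$ real and with the stated coefficient.

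The functions $\Psi(\pm a)$ and $\Psi(\pm b)$ do not vanish at the roots of $\Pi$. Hence the first condition in (3.1) defines a polynomial $Y$ coprime to $\Pi$. By (4.2), the relation (4.3) holds, and it gives the second condition. Conjugating the first condition and comparing it with the second shows that $Y$ is real. It is admissible by (4.4).

In general, let $\Pi_0$ be the real divisor of $\Pi$ given by the actual pole orders of $W$. The previous case, applied to $\Pi_0$, gives $Y_0$ and $\Psi_0$. We put

$$\Psi:=\Psi_0\prod_l\Gamma_l(-k),\qquad Y\equiv Y_0\prod_l\Lambda_l,$$

where the products run over the omitted roots. By (3.3), each condition for $\Psi$ is the corresponding condition for $\Psi_0$ multiplied by a function divisible by $\Pi/\Pi_0$. Hence (3.1) holds. At a positive root of $\Pi_0$, the product $\prod_l\Lambda_l$ has the sign of $\Pi/\Pi_0$. At the other positive roots of $\Pi$, the polynomial $Y$ vanishes. Thus $Y$ is admissible. ∎

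## 5. The Pick matrix

In this section we assume $M\geq1$ and decide when $\mathcal W_0$ contains a nonzero nonnegative function. The *nodes* are $q_1,\dots,q_M$, and $\Omega$ denotes the sector $\pi/2<\arg q<2\pi/3$. We let

$$K(q,w):=\frac{q^2-w^2}{q^3-w^3},\qquad \mathbf P:=\big[K(q_j,q_l^*)\big]_{j,l=1}^M=3\left[\frac{p_j^4-p_l^{*4}}{p_j^6-p_l^{*6}}\right]_{j,l=1}^M.\tag{5.1}$$

If a node is repeated, its rows and columns are formed with the successive derivatives of $K$ in $q$ and $w$.

Equivalently, let $\mathcal L$ be the $M$-dimensional space spanned by the functionals $f\mapsto f^{(i)}(q_j)$, with $i$ less than the multiplicity of $q_j$. Then $\mathbf P$ is the matrix of the Hermitian form obtained by applying $\lambda\in\mathcal L$ to $K$ in $q$ and the conjugate of $\lambda'\in\mathcal L$ in $w$. In the basis of divided differences, this form depends continuously on the nodes.

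We call a real rational function $S$ an *interpolant* if $qS(q^3)-1$ vanishes at the nodes, with their multiplicities. We write $m(\mu):=\mu S(\mu)$. The relevant interpolants have the form

$$S(\mu)=\rho_\infty-\frac{\rho_0}{\mu}+\sum_{i=1}^J\frac{\rho_i}{\mu_i-\mu},\tag{5.2}$$

where $\rho_0,\rho_\infty\ge0$, the other $\rho_i$ are positive, and $0<\mu_1<\dots<\mu_J$. We also put $\mu_0:=0$.

**Lemma 5.1.** *Suppose that (5.2) is an interpolant. Then $\pi/2\le\arg q_j<2\pi/3$ and $\mathbf P\ge0$. If $m$ is not constant, the nodes lie in $\Omega$. Moreover, $\mathbf P>0$ if and only if at least $M$ of the numbers $\rho_1,\dots,\rho_J,\rho_\infty$ are positive.*

*Proof.* Both $S$ and $m$ map the upper half plane into its closure. Since $S(q_j^3)=1/q_j$ has negative imaginary part, so does $q_j^3$. Hence $\pi/3<\arg q_j<2\pi/3$. Next, $q_j^2=m(q_j^3)$ has nonpositive imaginary part, and negative imaginary part if $m$ is not constant. This proves the statements on the arguments.

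In computing $\mathbf P$ we may replace $K$ by

$$\frac{m(q^3)-m(w^3)}{q^3-w^3}=\rho_\infty+\sum_{i=1}^J\frac{\rho_i\mu_i}{(\mu_i-q^3)(\mu_i-w^3)}.$$

Thus $\mathbf P$ is a sum of nonnegative forms of rank one. A nontrivial combination of $M$ of the functions $1$ and $1/(\mu_i-\mu)$ has at most $M-1$ zeros. Since $q\mapsto q^3$ is injective and conformal on the sector containing the nodes, any $M$ of those rank-one forms are independent. ∎

We will use the following *counting principle* twice. Suppose that a nonconstant rational function $h$ takes no value in $(0,\infty)$ on the boundary of a sector, including the points $0$ and $\infty$. Then the number of solutions to $h=c$ in the sector, counted with multiplicity, is the same for all $c>0$. Indeed, the solutions move continuously with $c$ and cannot reach the boundary.

**Lemma 5.2.** *Let $S(\mu)=-\rho_0/\mu+\sum_i\rho_i/(1-\nu_i\mu)$, where the sum is nonempty, $\rho_0\ge0$, $\rho_i>0$, and the $\nu_i$ are real and distinct. Let $J$ be the number of positive $\nu_i$. Then $qS(q^3)=1$ has at most $J$ solutions in $\Omega$ if $\rho_0=0$, and at most $J+1$ if $\rho_0>0$.*

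*Proof.* Let $h(q):=qS(q^3)=m(q^3)/q^2$. On the ray $\arg q=2\pi/3$, the finite values of $h$ lie in $z\mathbb R$. On the ray $\arg q=\pi/2$ they are nonreal, because $m$ is nonreal off the real axis. At $0$ and $\infty$, the value of $h$ is $0$ or $\infty$. So the counting principle applies.

As $c\to+\infty$, the solutions in $\Omega$ approach poles of $h$ in the closure of $\Omega$. Each simple pole $z\nu_i^{-1/3}$ with $\nu_i>0$ attracts at most one of them. If $\rho_0>0$, the double pole at $0$ attracts a conjugate pair of solutions, of which at most one is in $\Omega$. A pole at $\infty$ is simple and attracts only a real solution. ∎

**Proposition 5.3.** *The space $\mathcal W_0$ contains no nonzero function that is nonnegative on $(0,\infty)$ if and only if the nodes lie in $\Omega$ and $\mathbf P>0$. If $\mathcal W_0$ contains no $W$ with $\inf_{\sigma>0}(1+\sigma^2)W(\sigma)>0$, then $\pi/2\le\arg q_j<2\pi/3$ and $\mathbf P\ge0$.*

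*Proof.* In steps (a)–(c) we assume that the nodes lie in $\Omega$ and $\mathbf P>0$. Steps (d) and (e) prove the remaining statements.

(a) We construct an interpolant. Let $\langle\cdot,\cdot\rangle$ be the inner product on $\mathcal L$ given by $K$. The kernel

$$K_1(q,w):=\frac{1/q-1/w}{q^3-w^3}$$

gives a Hermitian form $\langle B\,\cdot,\cdot\rangle$, with $B$ selfadjoint. Define $T:\mathcal L\to\mathcal L$ and $\omega\in\mathcal L$ by $(T\lambda)(f)=\lambda(q^3f)$ and $\langle\lambda,\omega\rangle=\lambda(1/q)$. The identity $K-q^3K_1=1/w$ says that

$$\lambda-BT\lambda=\lambda(1)\,\omega,\qquad\lambda\in\mathcal L.$$

Let $e_1,\dots,e_M$ be an orthonormal basis of eigenvectors of $B$, with real eigenvalues $\nu_i$. Then $\langle(1-\nu_iT)\lambda,e_i\rangle=\lambda(1)\langle\omega,e_i\rangle$. The eigenvalues $q_j^3$ of $T$ are nonreal, so we may replace $\lambda$ by $(1-\nu_iT)^{-1}\lambda$. We get

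$$\langle\lambda,e_i\rangle=\lambda\Big(\frac1{1-\nu_iq^3}\Big)\langle\omega,e_i\rangle.$$

Multiplying by $\langle e_i,\omega\rangle$ and summing, we find $\lambda(1/q)=\lambda(S(q^3))$ for all $\lambda$, where

$$S(\mu):=\sum_{i=1}^M\frac{|\langle\omega,e_i\rangle|^2}{1-\nu_i\mu}.$$

Thus $S$ is an interpolant. By Lemma 5.2 it has $M$ distinct positive poles. It therefore has the form (5.2), with $J=M$ and $\rho_0=\rho_\infty=0$.

(b) By the intermediate value theorem, there are $\sigma_i>0$ with $\mu_{i-1}<\sigma_i^3<\mu_i$ and $\sigma_iS(\sigma_i^3)=1$. Because of this interlacing,

$$v(\mu):=\prod_{i=1}^M\frac{\mu-\mu_i}{\mu-\sigma_i^3}=1+\sum_{i=1}^M\frac{g_i\sigma_i}{\sigma_i^3-\mu},\qquad g_i>0.$$

Comparing residues gives $vS=\sum_ig_i/(\sigma_i^3-\mu)$. Consequently,

$$v(q^3)\big[1-qS(q^3)\big]=1+\sum_{i=1}^M\frac{g_i}{\sigma_i^2+\sigma_iq+q^2}.$$

This function vanishes at the nodes and their conjugates, with multiplicities. In view of (4.1), that means

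$$\ell(W)+\sum_{i=1}^Mg_iW(\sigma_i)=0,\qquad W\in\mathcal W_0.\tag{5.3}$$

(c) Suppose that $W\in\mathcal W_0$ is nonzero and nonnegative. By (5.3), the function $h:=\sigma W$ vanishes at $0,\sigma_1,\dots,\sigma_M,\infty$. For small $c>0$, the equation $h=c$ then has at least $2M+2$ positive solutions.

By (4.2), we have $2\operatorname{Re}h(z^{\pm1}\sigma)=-h(\sigma)\le0$ for $\sigma>0$. So the counting principle applies in the sector $|\arg\sigma|<2\pi/3$. The only possible poles of $h$ in the closed sector are $z^2q_j$ and $zq_j^*$. Letting $c\to+\infty$, we find at most $2M$ solutions. This is a contradiction.

(d) Choose a basis of $\mathcal W_0$ and multiply it by $1+\sigma^2$. This gives a continuous curve in $\mathbb R^{2M}$, parametrized by $\sigma\in[0,\infty]$.

If the hypothesis of the last statement holds, the origin cannot be strictly separated from the curve. It therefore lies in the convex hull of the curve. This gives a nonzero function

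$$F(q)=\alpha+\sum_{i=1}^{L}\frac{g_i}{\sigma_i^2+\sigma_iq+q^2},\qquad\alpha\ge0,\quad g_i>0,\tag{5.4}$$

with distinct $\sigma_i\ge0$, that vanishes at the nodes with multiplicities.

If $\mathcal W_0$ contains no nonzero nonnegative function, then the points of the curve with $0<\sigma<\infty$ generate all of $\mathbb R^{2M}$ as a convex cone. The negative of the sum of any $M+1$ of them is then a nonnegative combination of such points. In this case we obtain (5.4) with $L\ge M+1$ and all $\sigma_i>0$.

(e) We write $F(q)=v(q^3)-q\,u(q^3)$, where now

$$v(\mu):=\alpha+\sum_i\frac{g_i\sigma_i}{\sigma_i^3-\mu},\qquad u(\mu):=\sum_i\frac{g_i}{\sigma_i^3-\mu}.$$

The function $v$ is not identically zero, since otherwise $F=g_1/q^2$ would have no zeros. All zeros of $v$ are positive, $v'>0$ at each of them, and there is one between any two consecutive poles. At such a zero we have $u<0$, because $F>0$ on $(0,\infty)$.

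Hence $S:=u/v$ has a negative residue at each zero of $v$. Its only other possible pole is at $0$, again with a negative residue, and $S(\infty)$ is finite and nonnegative. Thus $S$ is an interpolant of the form (5.2). In the second case of step (d) we have $J\ge L-1\ge M$. Lemma 5.1 completes the proof. ∎

## 6. Regular solutions to the Sawada–Kotera equation

In this section we prove the main result. We introduce the closed convex set

$$\mathcal K:=\{W\in\mathcal W:\ \text{all } r_j\ge0,\ \ \sigma W(\sigma)\le1\text{ for all }\sigma>0\}.$$

**Theorem 6.1.** *For the wave numbers of Section 2, the following are equivalent.*

(i) *The solution (3.2) is regular for every admissible $Y$.*

(ii) *The solutions with all bound states present are regular and have a common bound on $\mathbb R^2$.*

(iii) *We have*

$$\frac\pi4<\varphi_j<\frac\pi3\quad(1\le j\le M)\qquad\text{and}\qquad\mathbf P>0.\tag{6.1}$$

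*When these hold, the values of $Q(x,t)$, over all $x$, $t$, and admissible $Y$, fill exactly the compact interval $\frac32\ell(\mathcal K)$.*

*If some $\varphi_j$ lies outside $[\pi/4,\pi/3]$, or if $\mathbf P$ has a negative eigenvalue, then there is a singular solution with all bound states present.*

The condition (6.1) does not involve the solitons, and it is empty when $M=0$.

*Proof.* (a) Assume (6.1). We claim that $\mathcal K$ is compact. Otherwise it contains a ray from the origin, whose direction $W\ne0$ satisfies $W\le0$ and $r_j\ge0$. Then $W_0\le0$, so $W_0=0$ by Proposition 5.3. This forces all $r_j=0$, a contradiction.

(b) Take an admissible $Y$ and a point where $\delta(x,t)\ne0$. For imaginary $k$ we have $\Psi(k)\Psi(-k)=|\Psi(k)|^2\geq0$. Hence the function $W$ of Proposition 4.1(a) lies in $\mathcal K$. By (3.4),

$$Q(x,t)=\tfrac32\,\ell(W).$$

So $Q$ is bounded off the zeros of $\delta$, by a constant independent of $Y$. Since a zero of $\delta$ would give a pole of $Q$, there are no zeros. This proves (i) and (ii).

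(c) Still assuming (6.1), take any $W\in\mathcal K$. Proposition 4.1(b) with $\epsilon=1$ gives an admissible $Y$ and a monic solution $\Psi$. By (i), it is the unique monic solution. Hence $Q(0,0)=\frac32\ell(W)$, which determines the range.

(d) Suppose that (6.1) fails. By Proposition 5.3 there is a nonzero $W\in\mathcal W_0$ with $W\le0$. Proposition 4.1(b) with $\epsilon=0$ gives an admissible $Y$ for which (3.1) has a nonzero solution of degree less than $2n$. Then $\delta(Y)=0$, so $Q$ has a pole at $x=t=0$, and (i) fails.

This $Y$ is a limit of admissible polynomials coprime to $\Pi$. The corresponding solutions converge to $Q$ away from its poles. They cannot have a common bound, so (ii) fails as well.

(e) Under the last hypothesis, Proposition 5.3 gives $W\in\mathcal W_0$ with $\sup_{\sigma>0}(1+\sigma^2)W<0$. This inequality survives small perturbations in $\mathcal W$. We may therefore arrange that all $r_j>0$ and that all poles have maximal orders. The polynomial $Y$ obtained as in step (d) is then coprime to $\Pi$. ∎

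For the $N$-soliton solution of [1], the theorem gives a sharp bound independent of $N$. Let $M=0$, and take $\sigma=\max q_j$ in the definition of $\mathcal K$. We get $\sum r_j\le3\max q_j$, and hence

$$0\le Q(x,t)\le\tfrac32\max_jp_j^2.$$

The upper bound is attained by the tallest soliton alone.

## 7. Conditions on the angles

In this section we derive explicit conditions from (6.1). For $M=1$, the matrix $\mathbf P$ is the number $\sin4\varphi_1/(|q_1|\sin6\varphi_1)$, which is positive when $q_1\in\Omega$.

For $M\ge2$, we call a collection of nodes with $\pi/2\le\arg q_j<2\pi/3$ *critical* if it is a limit of collections satisfying (6.1) and its matrix $\mathbf P$ is singular.

**Lemma 7.1.** *A critical collection lies in $\Omega$ and has an interpolant (5.2) with $J=M-1$, $\rho_0>0$, and $\rho_\infty=0$. Moreover, there are $\sigma_i>0$ such that*

$$G(q):=\big[q^2-m(q^3)\big]\prod_{i=1}^{M-1}(q^3-\mu_i)=\prod_{j=1}^M(q-q_j)(q-q_j^*)\prod_{i=1}^{M-1}(q-\sigma_i).\tag{7.1}$$

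*Proof.* For the approximating collections, write the interpolants from step (a) of Proposition 5.3 as

$$\sum_{i=1}^Mw_i\,\frac{1+\mu_i}{\mu_i-\mu},\qquad w_i>0.$$

The numbers $(1+s)/(s-q_1^3)$ with $s\in[0,\infty]$ stay in a compact subset of an open half plane whose boundary contains $0$. Since $S(q_1^3)=1/q_1$ is bounded, so is $\sum w_i$. Along a subsequence, the $w_i$ converge and the $\mu_i$ converge in $[0,\infty]$. The limit has the form (5.2), and it is an interpolant by Hurwitz's theorem.

The function $m$ is not constant, because $q^2-\text{const}$ cannot have two zeros in the upper half plane. By Lemma 5.1, the nodes lie in $\Omega$, and at most $M-1$ of $\rho_1,\dots,\rho_J,\rho_\infty$ are positive. Lemma 5.2 then forces $J=M-1$, $\rho_0>0$, and $\rho_\infty=0$.

Finally, $G$ is a monic polynomial of degree $3M-1$. It vanishes at the nodes and their conjugates. It also vanishes in each interval $\mu_{i-1}<q^3<\mu_i$, where $q^2-m(q^3)$ changes sign. This accounts for all its roots. ∎

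**Theorem 7.2.** *Suppose that $\pi/4<\varphi_j<\pi/3$ for $1\le j\le M$.*

(a) *The condition (6.1) holds if*

$$\sum_{j=1}^M\Big(\frac\pi3-\varphi_j\Big)<\frac\pi{12}.\tag{7.2}$$

(b) *The condition (6.1) implies*

$$4\Big(\sum_{j=1}^M\operatorname{Re}p_j^2\Big)\Big(\sum_{j=1}^M\operatorname{Re}p_j^{-2}\Big)>(M-1)^2.\tag{7.3}$$

*For $M\le2$, the two conditions are equivalent.*

(c) *For every $M\ge2$ there are $M$ distinct wave numbers that violate (6.1), although any $M-1$ of them satisfy it.*

The constant in (7.2) cannot be increased, since one breather with $\varphi_1=\pi/4$ violates (6.1).

*Proof.* The case $M=1$ is clear, so we assume $M\ge2$.

(a) Keep the angles fixed and vary the moduli of the nodes. When the moduli are widely separated, the off-diagonal entries of $\mathbf P$ are $O(1/\max(|q_j|,|q_l|))$. After its diagonal is normalized, $\mathbf P$ is then close to the identity, so $\mathbf P>0$. If (6.1) fails for the given moduli, there is consequently a critical collection with the given angles. We show that such a collection violates (7.2).

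We use the formula

$$\int_0^\infty\log\frac{s+c}{|s-ce^{i\theta}|}\,\frac{ds}s=\frac{(\pi-\theta)^2}2,\qquad c>0,\quad0\le\theta\le2\pi,\tag{7.4}$$

which follows from the Fourier series $\sum_{j\geq1}j^{-2}\cos j\theta$. We evaluate

$$\mathcal I:=\int_0^\infty\log\left|\frac{G(-s)}{G(se^{i\pi/3})}\right|\frac{ds}s$$

from each side of (7.1). By (7.4), each root $\sigma_i$ contributes $2\pi^2/9$. Each pair $q_j,q_j^*$, with $\theta=2\varphi_j$, contributes

$$\tfrac12\Big(\frac{4\pi}3-\theta\Big)^2+\tfrac12\Big(\frac{2\pi}3-\theta\Big)^2-\theta^2=4\pi\Big(\frac\pi3-\varphi_j\Big)-\frac{2\pi^2}9.$$

Hence

$$\mathcal I=4\pi\sum_{j=1}^M\Big(\frac\pi3-\varphi_j\Big)-\frac{2\pi^2}9.\tag{7.5}$$

On the other hand, $q^3=-s^3$ at both points in the integrand. With $\xi(s):=-m(-s^3)/s^2$, the left-hand side of (7.1) therefore gives

$$\mathcal I=\int_0^\infty f(\xi(s))\,\frac{ds}s,\qquad f(\xi):=\log\frac{1+\xi}{|\xi-e^{i\pi/3}|}>0.$$

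The function

$$-m(-s^3)=\rho_0+\sum_i\frac{\rho_is^3}{\mu_i+s^3}$$

is increasing and lies between two positive constants. Thus $\xi$ runs from $\infty$ to $0$, and $s\,\xi'/\xi\ge-2$. Using (7.4) once more, we obtain

$$\mathcal I\ge-\frac12\int_0^\infty f(\xi(s))\,\frac{\xi'(s)}{\xi(s)}\,ds=\frac12\int_0^\infty f(\xi)\,\frac{d\xi}\xi=\frac{\pi^2}9.$$

Together with (7.5), this gives $\sum_j(\pi/3-\varphi_j)\ge\pi/12$.

(b) The polynomial $G$ has no term whose exponent is congruent to $1$ modulo $3$. In particular, the coefficients of $q^{3M-2}$ and $q$ vanish. So the roots of $G$ add up to zero, and so do their reciprocals. For a critical collection, this gives

$$4\Big(\sum_j\operatorname{Re}q_j\Big)\Big(\sum_j\operatorname{Re}q_j^{-1}\Big)=\Big(\sum_i\sigma_i\Big)\Big(\sum_i\sigma_i^{-1}\Big)\ge(M-1)^2,\tag{7.6}$$

with equality when $M=2$. The left-hand sides of (7.3) and (7.6) are the same expression.

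Starting from (6.1), rotate all the nodes toward the ray $\arg q=\pi/2$. On that ray $K(q_1,q_1^*)=0$, so we meet a critical collection. The left-hand side of (7.3) strictly decreases during the rotation. Hence (7.6) implies (7.3).

Now let $M=2$, and suppose that (7.3) holds but (6.1) fails. Rotate both nodes toward the ray $\arg q=2\pi/3$. By (a), the condition (6.1) eventually holds, so we pass through a critical collection. The left-hand side of (7.3) increases during this rotation and so exceeds $1$ there. This contradicts the equality in (7.6).

(c) Start with nodes of distinct moduli satisfying (7.2), and rotate them as in (b) to a critical collection. This collection violates (6.1). Its interpolant has $J=M-1$, so Lemma 5.1 shows that any $M-1$ of its nodes satisfy (6.1). ∎

## 8. Breather behaviors

In this section we illustrate the results, taking $N=0$.

When $M=1$, the formula (2.3) reads

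$$\tau=1+2\operatorname{Re}y_1+A_{12}|y_1|^2,\qquad A_{12}=\tan^2\varphi_1\,\frac{1-2\cos2\varphi_1}{1+2\cos2\varphi_1}.$$

This is positive for all complex $y_1$ exactly when $A_{12}>1$, that is, when $\pi/4<\varphi_1<\pi/3$. This agrees with Theorem 6.1. The envelope of the breather moves with the velocity $v_1=\operatorname{Re}(p_1^5)/\operatorname{Re}p_1$.

When $M=2$ and both breathers are regular, (7.3) decides the question. For $p_1=3+4i$ and $p_2=4+5i$, its left-hand side is

$$64\Big(\frac7{625}+\frac9{1681}\Big)>1,$$

so every collision of these two breathers is regular. For $p_1=4+5i$ and $p_2=5+6i$, it is

$$80\Big(\frac9{1681}+\frac{11}{3721}\Big)<1,$$

and the velocities are $-619$ and $-1895$. The next result applies to this second pair.

**Corollary 8.1.** *Suppose that $N=0$, that $\pi/4<\varphi_j<\pi/3$, that the $M$ velocities $v_j$ are distinct, and that $\mathbf P$ is not positive definite. Then, for some constants $c_j$ and some $t_0$, the solution $Q$ is smooth and of Schwartz class in $x$ for all $t<t_0$, while $\sup_x|Q(x,t)|\to\infty$ as $t\uparrow t_0$.*

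*Proof.* By Theorem 6.1 we can choose the $c_j$ so that $\tau$ has a real zero. We discard the breathers with $c_j=0$.

Take any sequence $(x,t)$ tending to infinity, and pass to a subsequence along which each $|y_j|$ converges in $[0,\infty]$. We have $\log|y_j|=(\operatorname{Re}p_j)(x-v_jt)+\text{const}$, and the velocities are distinct. Hence at most one of the limits is finite and nonzero.

Along a further subsequence, $\tau/\prod_{j\le M}(1+|y_j|^2)$ converges. By (2.3), its limit is either a positive constant or a positive multiple of a value of a one-breather tau function. In both cases the limit is positive. The zero set of $\tau$ is therefore compact.

Let $t_0$ be the smallest time in that set. For $t<t_0$ the solution is smooth, and by (2.3) it decays exponentially with all its derivatives. At $t=t_0$ it has a double pole. Since $Q$ is continuous off the zeros of $\tau$, the supremum tends to infinity. ∎

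Next we consider a single pole of multiplicity $M$ with argument $\varphi\in(\pi/4,\pi/3)$, and we let $d:=-\cos2\varphi$. For $M=2$, the condition (7.3) says that all the solutions are regular exactly when $d>1/4$.

For $M=3$, we scale so that $|q_1|=1$. At a critical value of $d$, we have

$$G=(q^2+2dq+1)^3(q-\sigma_1)(q-\sigma_2).$$

The vanishing of the coefficients of $q^7$ and $q$ gives $\sigma_1+\sigma_2=6d$ and $\sigma_1\sigma_2=1$. The vanishing of the coefficient of $q^4$ then gives $8d^4+8d^2=1$, so there is only one critical value. By Theorem 7.2, the condition (6.1) holds near $d=1/2$ and fails near $d=0$. Hence all the triple-pole solutions are regular exactly when

$$d>\tfrac12\sqrt{\sqrt6-2}.$$

More generally, suppose that the $M$ breather wave numbers have equal moduli. Then (7.3) becomes $\sum_j(1+2\cos2\varphi_j)<1$. By convexity, $1+2\cos2\varphi\ge2\sqrt3\,(\pi/3-\varphi)$ on $(\pi/4,\pi/3)$. Thus, for every $M$, the family is regular if $\sum_j(\pi/3-\varphi_j)<\pi/12\approx0.262$, and it is regular only if that sum is less than $1/(2\sqrt3)\approx0.289$.

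Our results concern the whole family of reflectionless solutions with given poles. When (6.1) fails, particular members may still be regular, and we do not classify them. We also do not treat nonzero reflection coefficients.

## References

1. T. Aktosun, A. E. Choque-Rivero, I. Toledo, and M. Unlu, *Soliton solutions to the Sawada–Kotera equation*, arXiv:2509.01009.
2. T. Aktosun, A. E. Choque-Rivero, I. Toledo, and M. Unlu, *Soliton solutions associated with a class of third-order ordinary linear differential operators*, arXiv:2412.10971.
3. T. Aktosun, R. Ercan, I. Toledo, and M. Unlu, *The Marchenko method for soliton solutions to the Sawada–Kotera equation*, arXiv:2606.15090.
4. C. Charlier and J. Lenells, *Direct and inverse scattering for the Boussinesq equation with solitons*, arXiv:2302.14593.
5. E. Date, M. Jimbo, M. Kashiwara, and T. Miwa, *Transformation groups for soliton equations IV. A new hierarchy of soliton equations of KP-type*, Physica D **4**, 343–365 (1982).
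6. P. Deift and E. Trubowitz, *Inverse scattering on the line*, Comm. Pure Appl. Math. **32**, 121–251 (1979).
7. X. Hao and M. Ji, *Nonlocal symmetries of spectral functions, N-fold finite transformations and exact solutions for the Sawada–Kotera equation*, arXiv:2612.04895.
8. R. Hirota, *Soliton solutions to the BKP equations. I. The Pfaffian technique*, J. Phys. Soc. Japan **58**, 2285–2296 (1989).
9. Z.-K. Huang and S.-F. Tian, *On the Cauchy problem for the Sawada–Kotera equation: soliton resolution conjecture, Painlevé transcendents and asymptotic stability*, arXiv:2610.03097.
10. M. G. Krein and A. A. Nudelman, *The Markov moment problem and extremal problems*, Amer. Math. Soc., Providence, 1977.
11. D. Sh. Lundina and V. A. Marchenko, *Compactness of the set of multisoliton solutions of the nonlinear Schrödinger equation*, Russian Acad. Sci. Sb. Math. **75**, 429–443 (1993).
12. Y. Matsuno, *Multiloop soliton and multibreather solutions of the short pulse model equation*, J. Phys. Soc. Japan **76**, 084003 (2007).
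13. A. J. Mayo and A. C. Antoulas, *A framework for the solution of the generalized realization problem*, Linear Algebra Appl. **425**, 634–662 (2007).
14. G. Pick, *Über die Beschränkungen analytischer Funktionen, welche durch vorgegebene Funktionswerte bewirkt werden*, Math. Ann. **77**, 7–23 (1916).
15. K. Sawada and T. Kotera, *A method for finding N-soliton solutions of the K.d.V. equation and K.d.V.-like equation*, Prog. Theor. Phys. **51**, 1355–1367 (1974).
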